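# Optimal Estimation of Two- and Three-Qubit Entanglement from Few Expectation Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regression models have been trained to predict the concurrence of two qubits from nine Pauli correlators, and the genuine multipartite entanglement (GME) concurrence of pure three-qubit states from eight Svetlichny correlators. We determine the limits of both tasks. For two qubits we find the exact interval of concurrences compatible with the nine correlators. Its midpoint is an estimator that needs no training, is exact on pure states, and has worst-case error 1/4. Projecting any trained model onto the interval never increases its error on any state. No other nine observables have a smaller worst-case error, and every informationally incomplete set has worst-case error at least 2/9. For pure three-qubit states, we prove that no eight observables determine the GME concurrence, even almost everywhere. The nine single-qubit Pauli averages, which do determine it, are therefore a minimal set.

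## 1 Introduction

Many quantum communication protocols consume entanglement, so an experimenter needs to know how much of it a source delivers [1]. Entanglement measures are nonlinear functions of the state. They are usually evaluated after full tomography, and it is natural to ask how well they can be estimated from fewer numbers.

Aggarwal, Gupta, Agrawal and Indu [2] approached this question with five regression models. Their smallest reported root mean squared errors (RMSE) are 0.0459 for two qubits, using nine features, and 0.0158 for pure three-qubit states, using eight. These figures are averages over sampled data. They give no guarantee for an individual state, and they do not show whether another model or other features would do better.

In this work we give such guarantees and prove that they are optimal.

- We solve the two-qubit problem for the features of [2] in closed form. The solution improves every model built on those features, state by state (Theorem 1 and Corollary 1).
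- We prove that the best worst-case error obtainable from any nine observables is exactly 1/4. Fourteen observables cannot bring it below 2/9 (Theorem 2).
- We prove that exactly nine observables are needed for the GME concurrence of pure three-qubit states (Theorem 3).

Section 2 recalls the two measures, and Section 3 reviews earlier work. Sections 4 and 5 define the estimators and error criteria. Section 6 contains the results and their proofs, and Section 7 concludes.

## 2 A Note on Entanglement Measures

### 2.1 Concurrence

For a two-qubit vector, $C(\psi)=2|\psi_{00}\psi_{11}-\psi_{01}\psi_{10}|$. For a positive operator $\rho$, not necessarily normalized, $C(\rho)$ is the minimum of $\sum_i C(\psi_i)$ over decompositions $\rho=\sum_i|\psi_i\rangle\langle\psi_i|$. This function is continuous and homogeneous, and it vanishes exactly on separable operators [3]. We use three standard facts.

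First,
$$C(\rho)\ge 2\left(|\rho_{00,11}|-\sqrt{\rho_{01,01}\rho_{10,10}}\right).\tag{1}$$
This is the triangle inequality for vectors. It extends to all $\rho$ because the right side is subadditive.

Second, call $\rho$ an *X operator* if only its diagonal and antidiagonal entries are nonzero. A positive X operator satisfies [4]
$$C(\rho)=2\max\left\{0,\ |\rho_{00,11}|-\sqrt{\rho_{01,01}\rho_{10,10}},\ |\rho_{01,10}|-\sqrt{\rho_{00,00}\rho_{11,11}}\right\}.\tag{2}$$

Third, every positive definite $\rho$ has a filtering normal form [5]:
$$\rho=(A\otimes B)\,\tau\,(A\otimes B),\qquad C(\rho)=C(\tau).\tag{3}$$
Here $A$ and $B$ are positive with determinant one, and $\tau$ is a positive operator with vanishing Bloch vectors. The unitary parts of the filters have been absorbed into $\tau$.

### 2.2 GME Concurrence

For $u\in(\mathbb C^2)^{\otimes3}$, let $\boldsymbol\sigma^{(k)}$ be the Pauli vector of qubit $k$, and put
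$$r_k(u)=\langle u|\boldsymbol\sigma^{(k)}|u\rangle,\qquad q_k(u)=|r_k(u)|^2 .$$
For a unit vector, the GME concurrence [6] is
$$C_{\rm GME}(u)=\sqrt{1-\max\nolimits_k q_k(u)}.\tag{4}$$

## 3 Related Work

Entanglement has been learned from incomplete data by Koutný et al. [7], Pan et al. [8] and Lin et al. [9], as well as in [2]. Yang et al. [10] approximate entanglement measures by powers of the determinant of the correlation matrix. Their guarantees concern pure states with a limited amount of white noise.

The least entanglement compatible with given data was studied in [11, 12]. The lower endpoint in Theorem 1 is the known fidelity bound [13]. For upper bounds, Verstraete and Wolf [14] showed that the maximal CHSH value is at least $2\sqrt2\,C$. In terms of the singular values $s_i$ of the correlation matrix, this reads $C^2\le(s_1^2+s_2^2)/2$. Milne et al. [15] bounded $C$ by a determinant that also involves the Bloch vectors. Dong et al. [16, Lemma 5] proved that some correlator transverse to both Bloch vectors is at least $C$. Liu et al. [17] found the maximal concurrence when only the lengths of the Bloch vectors are known. Our upper endpoint $s_2$ sharpens the bound of [14] and is attained for every physical correlation matrix. Its proof uses local filtering, a standard tool for such inequalities.

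Lu et al. [18] and Carmeli et al. [19] proved that an informationally incomplete measurement always confuses some entangled state with a separable one. Yu [20] extended this to many parties. These results are qualitative. Theorem 2 supplies a uniform gap for two qubits, and the optimal gap for nine observables.

Sancho and Huelga [21] studied minimal measurements for the entanglement of pure two-qubit states. Topological lower bounds for full state reconstruction appear in [22]. One step in the proof of Theorem 3 is a standard argument for locally linearly dependent operators [23].

## 4 Methodology

### 4.1 Feature Extraction

A *feature set* is a list of Hermitian operators $O_1,\dots,O_m$, fixed in advance and possibly nonlocal. The data are the numbers $f(\rho)=(\operatorname{Tr}O_i\rho)_{i\le m}$. As in [2], we count expectation values and not measurement settings.

The two-qubit features of [2] form the correlation matrix
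$$T_{ij}=\operatorname{Tr}\rho(\sigma_i\otimes\sigma_j),\qquad i,j\in\{x,y,z\}.$$
The three-qubit features of [2] are the eight terms of a Svetlichny operator. Each is a product of three single-qubit observables from $\operatorname{span}(\sigma_x,\sigma_y)$.

### 4.2 Estimators

Let $s_1\ge s_2\ge s_3$ be the singular values of $T$. Define
$$L=\max\left\{0,\frac{s_1+s_2+s_3-1}{2}\right\},\qquad U=s_2,\qquad \widehat C=\frac{L+U}{2}.$$
For any other estimator $g(T)$, such as a trained model, let $g^\sharp(T)$ be the point of $[L,U]$ nearest to $g(T)$.

## 5 Evaluation Setup

All results below are analytic, and no simulations are reported. The worst-case error of a two-qubit feature set is
$$\inf_g\sup_\rho|g(f(\rho))-C(\rho)|=\tfrac12\max\{C(\rho)-C(\tau):f(\rho)=f(\tau)\}.\tag{5}$$
The equality holds because the best guess for given data is the midpoint of the compatible values. We write $E_m$ for the infimum of (5) over all sets of $m$ observables. Thus $E_{15}=0$.

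The *blind space* of a feature set consists of the traceless Hermitian $H$ with $\operatorname{Tr}O_iH=0$ for all $i$. Its dimension is at least $15-m$. Two states have the same data exactly when their difference lies in it.

For pure three-qubit states we use the analogous worst-case error, and also the mean squared error under the Haar measure.

## 6 Results and Discussion

### 6.1 Two Qubits: The Nine Correlators

**Theorem 1.** *Let $T$ be the correlation matrix of a two-qubit state $\rho$. The concurrences of the states with correlation matrix $T$ fill exactly the interval $[L,U]$. Moreover,*
$$\frac{U-L}{2}\le\min\left\{\frac14,\ 1-\lambda_{\max}(\rho)\right\},$$
*and the value $1/4$ is attained for some $T$.*

*Proof.* By local unitaries, assume $T=\operatorname{diag}(s_1,-s_2,t)$ with $t=\pm s_3$. The populations of the Bell states $\Phi^+,\Psi^+,\Psi^-,\Phi^-$ are, in that order,
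$$p_1=\tfrac{1+s_1+s_2+t}{4},\quad p_2=\tfrac{1+s_1-s_2-t}{4},\quad p_3=\tfrac{1-s_1+s_2-t}{4},\quad p_4=\tfrac{1-s_1-s_2+t}{4}.$$
They satisfy $p_1\ge p_2\ge p_3\ge p_4\ge0$. If $t=-s_3$, then $p_4\ge0$ gives $s_1+s_2+s_3\le1$. Hence, for either sign,
$$L=\max\{0,2p_1-1\},\qquad U=p_1-p_2+p_3-p_4,\qquad s_3=|p_1-p_2-p_3+p_4|.\tag{6}$$

*Lower endpoint.* We have $2p_1-1=2\operatorname{Re}\rho_{00,11}-\rho_{01,01}-\rho_{10,10}$, so (1) gives $C\ge L$. By (2), the Bell-diagonal state $\beta$ with weights $p_i$ attains $L$.

*Upper bound.* By continuity, assume $\rho>0$. Write (3) with $A=e^{a\,n\cdot\boldsymbol\sigma/2}$ and $B=e^{b\,n'\cdot\boldsymbol\sigma/2}$, where $n,n'$ are unit vectors. For $x\perp n$ and any $y\in\mathbb R^3$,
$$A(x\cdot\boldsymbol\sigma)A=x\cdot\boldsymbol\sigma,\qquad B(y\cdot\boldsymbol\sigma)B=(My)\cdot\boldsymbol\sigma+(n'\cdot y)\sinh b\;I,$$
where $M=I+(\cosh b-1)n'n'^{\mathsf T}\ge I$.

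The Bloch vectors of $\tau$ vanish, so $x^{\mathsf T}Ty=x^{\mathsf T}T_\tau My$, where $T_\tau$ is the correlation matrix of $\tau$. Therefore $|T^{\mathsf T}x|\ge s_3(T_\tau)|x|$ on the plane $n^\perp$. The min–max principle gives $s_2(T)\ge s_3(T_\tau)$.

The operator $\tau$ is locally equivalent to a Bell-diagonal one, with ordered weights $p_i'$. By (2) and the last formula in (6),
$$C(\rho)=C(\tau)=\max\{0,p_1'-p_2'-p_3'-p_4'\}\le s_3(T_\tau)\le s_2(T).$$

*Attainment.* Put
$$\rho_+=\beta+\sqrt{p_2p_3}\,\big(|01\rangle\langle01|-|10\rangle\langle10|\big).$$
The added term is a multiple of $\sigma_z\otimes I-I\otimes\sigma_z$, so $T$ is unchanged. The block of $\rho_+$ on $|01\rangle,|10\rangle$ has diagonal entries $(\sqrt{p_2}\pm\sqrt{p_3})^2/2$ and off-diagonal entry $(p_2-p_3)/2$. It is therefore positive. Formula (2) gives
$$C(\rho_+)=(p_1-p_4)-(p_2-p_3)=U.$$
All intermediate values occur on the segment from $\beta$ to $\rho_+$.

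*Width.* By (6), $U-L\le2p_3$. If $p_1\ge1/2$, then $p_3\le1/4$. If $p_1\le1/2$, then $U\le p_1\le1/2$. Thus $U-L\le1/2$, with equality exactly when
$$(p_1,p_2,p_3,p_4)=(\tfrac12,\tfrac14,\tfrac14,0).\tag{7}$$

Finally, $\beta=(\rho+\tilde\rho)/2$, where $\tilde\rho$ is the spin-flipped state. So $\beta$ dominates a positive operator of rank at most two and trace $\lambda_{\max}(\rho)$. It follows that $p_1+p_2\ge\lambda_{\max}(\rho)$, and hence $p_3\le1-\lambda_{\max}(\rho)$. ∎

**Corollary 1.** *For each $T$, the value $\widehat C$ minimizes the largest possible error. Its error is at most $\min\{1/4,1-\lambda_{\max}(\rho)\}$. For every estimator $g$ and every state,*
$$|g^\sharp-C|=|g-C|-\operatorname{dist}(g,[L,U]).$$
*In particular, $\widehat C$ and $g^\sharp$ are exact on all pure states.*

*Proof.* By Theorem 1, the possible values of $C$ form the interval $[L,U]$, and $L=U$ for pure states. If $g$ lies outside the interval, then $g^\sharp$ lies between $g$ and $C$. ∎

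### 6.2 Two Qubits: Arbitrary Features

Call a traceless Hermitian $H$ *$c$-ambiguous* if there are positive operators $\rho,\tau\neq0$ with
$$\rho-\tau\in\mathbb RH,\qquad C(\tau)=0,\qquad C(\rho)\ge c\operatorname{Tr}\rho .$$
The two traces are equal, so both operators can be normalized together. The property is preserved by local unitaries, by exchanging the qubits, and by multiplying $H$ by a nonzero real number.

We abbreviate
$$[a,z\,|\,b,c,w]=\begin{pmatrix}a&0&0&z\\0&b&w&0\\0&\bar w&c&0\\\bar z&0&0&a\end{pmatrix}.$$
This matrix is positive exactly when $|z|\le a$, $b,c\ge0$ and $|w|^2\le bc$.

**Lemma 1.** *Every nonzero $H=[h,\eta\,|\,k-h,-k-h,y]$ is $\frac12$-ambiguous.*

*Proof.* Changing the sign, exchanging the qubits and applying local phases, we may assume $h,k,\eta,y\ge0$.

*Case 1: $y\le h+k$ or $\eta\ge y-h$.* For $\mu\ge h+k$, put $\nu=\sqrt{(\mu-h)^2-k^2}$. Choose the least such $\mu$ with $\mu+\nu\ge y$.

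If $y\le h+k$, then $\nu=0$. Otherwise $\mu+\nu=y$ and $\nu\le\mu-h$, so $2\nu\le y-h\le\eta$. In both situations $2\nu\le\eta$. With $\delta=\max\{0,\eta-h\}$, set
$$\tau=[\mu+\delta,\ \mu\,|\,\mu,\ \mu,\ -\min\{y,\mu\}],$$
$$\rho=\tau+H=[\mu+\delta+h,\ \mu+\eta\,|\,\mu-h+k,\ \mu-h-k,\ \max\{0,y-\mu\}].$$
Both operators are positive, and they are nonzero because $H\ne0$. By (2), $C(\tau)=0$ and
$$C(\rho)\ge2(\mu+\eta-\nu)\ge2\mu+\eta\ge\tfrac12(4\mu+2\delta)=\tfrac12\operatorname{Tr}\rho .$$

*Case 2: $y>h+k$ and $\eta<y-h$.* With $a=(y+h)/2$, set
$$\rho=[a-h,\ -\eta/2\,|\,a+y,\ a+y,\ -a-y],$$
$$\tau=\rho+H=[a,\ \eta/2\,|\,a+y-h+k,\ a+y-h-k,\ -a].$$
We have $\eta/2<a-h$, and both middle diagonal entries of $\tau$ exceed $a$. Hence both operators are positive and $C(\tau)=0$. Finally, $C(\rho)=2(y+h)$ and $\operatorname{Tr}\rho=4y$. ∎

**Lemma 2.** *Every six-dimensional real space $\mathcal N$ of traceless Hermitian two-qubit operators contains a nonzero element that is locally unitarily equivalent to the form in Lemma 1.*

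*Proof.* Write
$$H=a\cdot\boldsymbol\sigma\otimes I+I\otimes b\cdot\boldsymbol\sigma+\sum_{ij}S_{ij}\,\sigma_i\otimes\sigma_j .$$
If some nonzero $H\in\mathcal N$ has $a=b=0$, diagonalize $S$ by local rotations. This gives the required form with $k=0$.

Otherwise $H\mapsto(a,b)$ is a linear bijection from $\mathcal N$ to $\mathbb R^6$. For unit vectors $n,n'$, let $S=S(n,n')$ belong to the element with $(a,b)=(n,-n')$. Then
$$(n,n')\longmapsto\big(Sn'-(n^{\mathsf T}Sn')\,n,\ \ S^{\mathsf T}n-(n^{\mathsf T}Sn')\,n'\big)$$
is a smooth tangent vector field on the product of two 2-spheres. That manifold has Euler characteristic 4, so the field has a zero by the Poincaré–Hopf theorem [24].

At such a zero, rotate both $n$ and $n'$ to the $z$ axis. Then $S_{xz}=S_{yz}=S_{zx}=S_{zy}=0$, and the local part of $H$ is $\sigma_z\otimes I-I\otimes\sigma_z$. This is the required form, with $h=S_{zz}$ and $k=2$. ∎

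**Lemma 3.** *Every nonzero traceless Hermitian two-qubit operator $H$ is $\frac49$-ambiguous.*

*Proof.* Rescale $H$, possibly by a negative number, so that its expectations in product states lie in $[-1,1]$ and the value $-1$ is attained. Choose local bases in which it is attained at $|10\rangle$.

*Entries of $H$.* Minimality in each tensor factor gives $H_{10,00}=H_{10,11}=0$. Since $H$ is traceless, we can write
$$H_{00,00}=h+\xi,\qquad H_{11,11}=h-\xi,\qquad H_{01,01}=1-2h .$$
The normalization gives $0\le h\le1$ and $|\xi|\le1-h$. Using local phases, make $\eta=H_{00,11}$ and $y=H_{01,10}$ nonnegative.

Put $x=(H_{00,01},H_{11,01})^{\mathsf T}$. The operator $I-H$ is positive on $\operatorname{span}(|00\rangle,|01\rangle)$ and on $\operatorname{span}(|11\rangle,|01\rangle)$, since these planes consist of product vectors. Their two determinants give
$$|x|^2\le2h(1-h-\xi)+2h(1-h+\xi)=4h(1-h).\tag{8}$$
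The expectation of $I+H$ in $(|1\rangle+t|0\rangle)\otimes(|0\rangle-t|1\rangle)$, for real $t$, is $2t^2(1+h-\eta-y)+O(t^3)$. It is nonnegative, so $y\le1+h$.

*Construction.* Put $z=\max\{\sqrt3,1+h\}$ and $\kappa=\eta+\sqrt{z^2+\xi^2/4}$, and let
$$\tau=\begin{pmatrix}\kappa-\xi/2&0&0&z\\0&z^2&-y&0\\0&-y&1&0\\z&0&0&\kappa+\xi/2\end{pmatrix}.$$
Since $y^2\le z^2\le\kappa^2-\xi^2/4$, this operator is positive and $C(\tau)=0$.

The operator $\rho=\tau+H$ annihilates $|10\rangle$. In the basis $|00\rangle,|11\rangle,|01\rangle$ it equals
$$\begin{pmatrix}G&x\\x^\dagger&z^2+1-2h\end{pmatrix},\qquad G=(\kappa+h)I+\tfrac{\xi}{2}\sigma_z+(z+\eta)\sigma_x .$$
The triangle inequality gives $G\ge hI$. Also $z^2+1-2h\ge4(1-h)$. Together with (8), these show that $\rho\ge0$.

*Concurrence.* By (1), $C(\rho)\ge2z+2\eta$. The trace of $\rho$ is $R+2\eta$, where
$$R=z^2+1+\sqrt{4z^2+\xi^2}.$$
It suffices to show that $R\le9z/2$.

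If $z=\sqrt3$, then $R\le4+\sqrt{13}<9\sqrt3/2$. Otherwise $z=1+h\in(\sqrt3,2]$ and $|\xi|\le2-z$. In that case
$$R\le(z+1)^2+\frac{(2-z)^2}{4z}\le(z+1)^2+\frac{(2z-1)(2-z)}{2}=\frac{9z}{2}.\qquad∎$$

**Theorem 2.**

*(a) For any nine or fewer observables, some separable state has the same data as a state of concurrence at least $1/2$. Hence $E_9=1/4$, and the nine Pauli correlators with the estimator $\widehat C$ are optimal.*

*(b) For any informationally incomplete feature set, some separable state has the same data as a state of concurrence at least $4/9$. Hence $2/9\le E_m\le1/4$ for $9\le m\le14$.*

*(c) $E_{12}<1/4$.*

*Proof.* In (a), the blind space has dimension at least six. Lemmas 1 and 2 give the two states, and (5) gives $E_9\ge1/4$. Corollary 1 gives equality. Part (b) follows in the same way from Lemma 3.

For (c), measure $T$ and the Bloch vector of the second qubit. Suppose two states have the same data and their concurrences differ by $1/2$. By (7), both annihilate the same maximally entangled vector, which we rotate to the singlet. Both states are then supported on the symmetric subspace, so in each the two Bloch vectors agree. The data therefore force the two states to be equal, a contradiction. The maximum in (5) is attained by compactness, so it is less than $1/2$. ∎

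### 6.3 Three Qubits

**Theorem 3.** *Consider pure three-qubit states.*

*(a) The eight Svetlichny features of [2] have worst-case error $1/2$, the same as a constant guess.*

*(b) For any eight or fewer observables, the minimum over measurable estimators of the Haar mean squared error for $C_{\rm GME}$ is strictly positive.*

*Hence the least number of observables that determine $C_{\rm GME}$ is nine.*

*Proof of (a).* Each feature flips all three bits, so its expectation vanishes on the span of the even-parity strings. That span contains $|000\rangle$, with $C_{\rm GME}=0$. It also contains $(|000\rangle+|011\rangle+|101\rangle+|110\rangle)/2$, with $C_{\rm GME}=1$.

*Proof of (b).* The minimum is attained by the conditional expectation. If it is zero, then $C_{\rm GME}$ equals a function of the features almost everywhere. We assume this and derive a contradiction.

Let $V$ be the real span of $I$ and the observables, so that $\dim V\le9$. Regard $\mathbb C^8$ as a real space with inner product $\operatorname{Re}\langle\cdot|\cdot\rangle$. For a real space of operators $V$, write $Vu=\{Ou:O\in V\}$. A property is *generic* if it holds outside the zero set of a nonzero real polynomial.

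**Step 1: a gradient condition.** By (4) and homogeneity, $\max_kq_k$ is almost everywhere a function of
$$\Lambda(u)=\big(\langle u|u\rangle,\langle u|O_1|u\rangle,\dots,\langle u|O_m|u\rangle\big).$$
The gradients of the components of $\Lambda$ span $Vu$. Where $\dim Vu$ is maximal, $\Lambda$ has constant rank and is a projection in suitable local coordinates. By Fubini's theorem and continuity, $\max_kq_k$ is locally constant along its fibres.

Each $q_k$ is the strict maximum on some nonempty open set. There its gradient lies in $Vu$. This condition is the vanishing of certain minors, which are polynomials in $u$. It therefore holds wherever $\dim Vu$ is maximal:
$$\tfrac14\nabla q_k(u)=\big(r_k(u)\cdot\boldsymbol\sigma^{(k)}\big)u\in Vu,\qquad k=1,2,3.\tag{9}$$

**Step 2: one qubit is incompletely measured.** Let $\mathcal L$ be the real span of $I$ and the nine single-qubit Pauli operators. Generically $\dim\mathcal Lu=10$, and one example suffices to show this.

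Take $u$ supported on $000,011,101,110$, with probabilities $\frac12,\frac16,\frac16,\frac16$. All three Bloch vectors equal $(0,0,\frac13)$. Suppose $X=c+\sum_ka_k\cdot\boldsymbol\sigma^{(k)}$ annihilates $u$. Then $e^{itX}$ fixes each marginal, so every $a_k$ points along $z$. Evaluating the diagonal operator $X$ on the four strings gives $X=0$.

Since $\dim Vu\le9$, we may relabel the qubits so that $W=V+\operatorname{span}\boldsymbol\sigma^{(1)}$ satisfies
$$j:=\max_u\dim Wu-\max_u\dim Vu\ge1 .$$
Fix a generic $u$ with the following properties:

- Both maxima above are attained at $u$.
- $0<q_1(u)<\|u\|^4$.
- The numbers $q_1(u),q_2(u),q_3(u)$ are distinct.

The space $F(u)=\{a\in\mathbb R^3:(a\cdot\boldsymbol\sigma^{(1)})u\in Vu\}$ has dimension $3-j$. By (9) it contains $r_1(u)\ne0$. Thus $j\in\{1,2\}$.

**Step 3: a subspace on which little is measured.** Put
$$\mathcal A=\{E\in W:Eu=0\},\qquad K=\bigcap_{E\in\mathcal A}\ker E .$$
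Then $K$ is a complex subspace containing $u$. Let $d$ be its complex dimension and $P$ its orthogonal projector.

Let $w\in K$ be close to $u$. The annihilator of $w$ in $W$ contains $\mathcal A$ and has the same dimension, so it equals $\mathcal A$. Consequently $F(w)=F(u)$. By (9), $e\cdot r_1(w)=0$ for each $e\perp F(u)$. This holds on an open subset of $K$, so
$$P\big(e\cdot\boldsymbol\sigma^{(1)}\big)P=0\qquad\text{for all }e\perp F(u).\tag{10}$$
For unit $e$, this says that a unitary maps $K$ into $K^\perp$. Hence $d\le4$.

Next we show that $K^\perp\subseteq Ww$. Choose $X_i\in W$ such that the vectors $X_iw$ form a basis of $Ww$. Let $E\in\mathcal A$ and $v\in\mathbb C^8$. For real $t\neq0$, the vectors $X_i(w+tv)$ and $Ev=t^{-1}E(w+tv)$ all lie in $W(w+tv)$. They are linearly dependent, because $\dim Ww$ is maximal. Letting $t\to0$ gives $Ev\in Ww$. The ranges of the operators $E\in\mathcal A$ span $K^\perp$, which proves the inclusion.

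It follows that
$$1\le\dim PWw\le(9+j)-2(8-d)=2d+j-7.\tag{11}$$
The only possibilities are $(j,d)=(2,3)$, $(2,4)$ and $(1,4)$. By (9), the space $PWw$ contains the gradients of $q_2|_K$ and $q_3|_K$.

For a vector $x$ of qubits 2 and 3, write $\gamma(x)=|r_2(x)|^2=|r_3(x)|^2$. For unit $x$, this equals $1-C(x)^2$. We will use two elementary facts. Every subspace of $\mathbb C^2\otimes\mathbb C^2$ of dimension at least two contains a product vector. If $\gamma$ is constant on its unit sphere, then all its vectors are products, so it has the form $b\otimes\mathbb C^2$ or $\mathbb C^2\otimes c$.

**Step 4: excluding $j=2$.** Choose the axes of qubit 1 so that $F(u)$ is the $z$ axis, and write $w=|0\rangle w_0+|1\rangle w_1$. By (10), $\langle w_0'|w_1\rangle=0$ for all $w,w'\in K$. Thus the spaces $K_i=\{w_i:w\in K\}$ are orthogonal in $\mathbb C^4$. Both are nonzero, because $q_1(u)<\|u\|^4$.

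If $d=3$, then (11) makes every $w\in K$ near $u$ an eigenvector of $P\sigma_z^{(1)}P$. So $P\sigma_z^{(1)}P=cP$, with $|c|<1$. Both maps $w\mapsto w_i$ are then injective. This gives $\dim K_0+\dim K_1=6$, which is impossible.

Hence $d=4$ and $K=|0\rangle K_0\oplus|1\rangle K_1$, with $K_1=K_0^\perp$. By (11), the four functions $\|w_0\|^2,\|w_1\|^2,q_2,q_3$ have dependent differentials near $u$ in $K$. They are polynomials, so this holds throughout $K$. Put
$$D=q_2-q_3=2\big[r_2(w_0)\cdot r_2(w_1)-r_3(w_0)\cdot r_3(w_1)\big].$$
This function is quadratic in each of $w_0$ and $w_1$, and $D(u)\neq0$.

Let $\Sigma$ be the product of the unit spheres of $K_0$ and $K_1$. For each $t>0$, the functions $q_2(w_0,tw_1)$ and $D(w_0,tw_1)=t^2D(w_0,w_1)$ have dependent differentials on $\Sigma$. Divide the second by $t^2$ and let $t\to0$. Doing the same with the roles exchanged, we obtain
$$\mathrm d\gamma(w_0)\wedge\mathrm dD=0=\mathrm d\gamma(w_1)\wedge\mathrm dD\qquad\text{on }\Sigma.\tag{12}$$

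*Suppose $\dim K_0=\dim K_1=2$.* If $\gamma$ is constant on either sphere, then, after possibly exchanging qubits 2 and 3, $K_0=b\otimes\mathbb C^2$ and $K_1=b^\perp\otimes\mathbb C^2$. This forces $q_1(u)=q_2(u)$, which was excluded.

So $\mathrm d\gamma(w_0)$ and $\mathrm d\gamma(w_1)$ are nonzero on a dense subset of $\Sigma$. They are independent there, since they involve different factors. By (12), $D$ is constant on $\Sigma$.

Choose a product vector in $K_0$, and local bases in which it is $|00\rangle$. At $w_0=|00\rangle$,
$$D=4\big(|\langle01|w_1\rangle|^2-|\langle10|w_1\rangle|^2\big).$$
Either amplitude can be made zero by a unit vector of the plane $K_1$. The constant is therefore both nonpositive and nonnegative. This contradicts $D(u)\ne0$.

*Suppose $\dim K_0=3$ and $\dim K_1=1$.* The reverse case is symmetric. In a Schmidt basis, $K_1$ is spanned by $\cos\theta|00\rangle+\sin\theta|11\rangle$, with $0\le\theta\le\pi/4$. Write
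$$w_0=a|01\rangle+b|10\rangle+c\,(\sin\theta|00\rangle-\cos\theta|11\rangle).$$
On $\Sigma$,
$$D=4\cos2\theta\,(|a|^2-|b|^2),\qquad \gamma(w_0)=1-4|ab+c^2\sin\theta\cos\theta|^2 .$$
Since $D(u)\ne0$, we have $\theta<\pi/4$.

Consider the curve $a=b=t$, $c=\sqrt{1-2t^2}$, for $0<t<1/\sqrt2$. Along it, $D=0$ and $\mathrm dD\ne0$. By (12), $\gamma(w_0)$ must be constant on the curve. But
$$ab+c^2\sin\theta\cos\theta=\tfrac12\sin2\theta+t^2(1-\sin2\theta)$$
is positive and strictly increasing, a contradiction.

**Step 5: excluding $j=1$.** Here $d=4$. Choose axes so that $F(u)^\perp$ is the $z$ axis. By (10),
$$K=\{|0\rangle x+|1\rangle Qx:x\in\mathbb C^4\}$$
for some unitary $Q$. In the coordinate $x$, the compressions of $I,\sigma_x^{(1)},\sigma_y^{(1)}$ to $K$ are
$$I,\qquad \frac{Q+Q^\dagger}{2},\qquad \frac{Q-Q^\dagger}{2i}.$$
By (11), their images of $x$ are dependent over $\mathbb R$ for an open set of $x$. Taking $x$ with a component in each eigenspace shows that the eigenvalues of $Q$ are collinear in the complex plane. They lie on a circle, so there are at most two. There are exactly two, because $q_1(u)<\|u\|^4$.

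Thus $K=\alpha\otimes K_0\oplus\alpha'\otimes K_1$, where $K_0$ and $K_1$ now denote the eigenspaces of $Q$, and $\alpha,\alpha'$ are unit vectors. Write $w=\alpha\otimes w_0+\alpha'\otimes w_1$. Near $u$, the space $PWw$ contains both summands, and by (11) they span it.

Hence $\mathrm dq_2$ and $\mathrm dq_3$ lie in the span of $\mathrm d\|w_0\|^2$ and $\mathrm d\|w_1\|^2$. By polynomial continuation, this holds wherever $w_0,w_1\ne0$. Therefore $q_2$ and $q_3$ depend only on $\|w_0\|$ and $\|w_1\|$.

We may assume $\dim K_0\ge2$. Letting $w_1\to0$ shows that $\gamma$ is constant on the unit sphere of $K_0$. After possibly exchanging qubits 2 and 3, we get $K_0=b\otimes\mathbb C^2$ and $K_1=b^\perp\otimes\mathbb C^2$.

For $w_0=b\otimes x$ and $w_1=b^\perp\otimes y$, the vector $r_3(w)$ is the sum of the Bloch vectors of $x$ and $y$. Its length is not determined by $\|x\|$ and $\|y\|$. This contradiction proves (b).

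Finally, the nine single-qubit Pauli averages determine $C_{\rm GME}$ by (4). ∎

### 6.4 Discussion

Table 1 collects the results.

**Table 1.** Limits on estimation from expectation values.

| States | Features | Earlier result | This work |
|---|---|---|---|
| Two qubits | Nine correlators | Sample RMSE 0.0459 [2] | Exact interval; worst-case error 1/4 |
| Two qubits | Any nine or fewer | Nonzero error [18, 19] | Worst-case error at least 1/4 |
| Two qubits | Any incomplete set | Nonzero error [18, 19] | Worst-case error at least 2/9 |
| Three qubits, pure | Eight Svetlichny terms | Sample RMSE 0.0158 [2] | Worst-case error 1/2 |
| Three qubits, pure | Any eight or fewer | – | Positive Haar error; nine are necessary |

- Corollary 1 applies to all five two-qubit models of [2]. Projection cannot increase their RMSE or mean absolute error on any dataset. It removes all error on pure states, which form half of each concurrence bin in their data.
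- A worst-case error and a sample RMSE measure different things. We claim no numerical RMSE for the dataset of [2]. The comparison with those models is the pointwise identity in Corollary 1.
- The estimator $\widehat C$ is stable under measurement error. An error of operator norm $\delta$ in $T$ moves each singular value by at most $\delta$, so it changes $\widehat C$ by at most $5\delta/4$.
- The three-qubit accuracy reported in [2] depends on the sampling distribution, by Theorem 3(a). The elementary formula (4) has zero error on every pure state and needs three local settings instead of eight. Theorem 3(b) shows that its nine expectation values cannot be replaced by fewer, even with nonlocal observables.

## 7 Conclusion and Future Scope

The nine Pauli correlators confine the concurrence to an explicit interval. Its midpoint has the smallest worst-case error obtainable from any nine observables, namely 1/4. No informationally incomplete feature set improves on this by more than 1/36. For pure three-qubit states, nine observables are necessary and sufficient to determine the GME concurrence.

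Several questions remain open. We have located $E_{10},\dots,E_{14}$ only within $[2/9,1/4]$. Theorem 3(b) gives no numerical lower bound on the Haar error. Adaptive measurements, mixed three-qubit states and higher dimensions are not covered by our results.

## References

1. R. Horodecki, P. Horodecki, M. Horodecki, K. Horodecki, Rev. Mod. Phys. **81**, 865 (2009).
2. S. Aggarwal, T. Gupta, R. K. Agrawal, S. Indu, *Evaluating supervised learning approaches for quantification of quantum entanglement*, arXiv:2512.21893.
3. W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).
4. T. Yu, J. H. Eberly, Quantum Inf. Comput. **7**, 459 (2007).
5. F. Verstraete, J. Dehaene, B. De Moor, Phys. Rev. A **64**, 010101(R) (2001).
6. Z.-H. Ma et al., Phys. Rev. A **83**, 062325 (2011).
7. D. Koutný et al., Sci. Adv. **9**, eadd7131 (2023).
8. G.-Z. Pan et al., Sci. Rep. **14**, 26267 (2024).
9. T. Lin et al., *Machine learning-aided direct estimation of coherence and entanglement for unknown states*, arXiv:2601.04976.
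10. Y.-H. Yang et al., *Experimentally detecting noisy entanglement without full state tomography*, arXiv:2612.42229.
11. K. M. R. Audenaert, M. B. Plenio, New J. Phys. **8**, 266 (2006).
12. O. Gühne, M. Reimpell, R. F. Werner, *Lower bounds on entanglement measures from incomplete information*, arXiv:0802.1734.
13. F. Verstraete, H. Verschelde, Phys. Rev. A **66**, 022307 (2002).
14. F. Verstraete, M. M. Wolf, Phys. Rev. Lett. **89**, 170401 (2002).
15. A. Milne, S. Jevtic, D. Jennings, H. Wiseman, T. Rudolph, New J. Phys. **16**, 083017 (2014).
16. D.-D. Dong, X.-K. Song, L. Ye, G. Adesso, D. Wang, *Entanglement cost of an arbitrary state of two qubits*, arXiv:2611.40180.
17. Y.-X. Liu, W. Qi, L.-T. He, B.-W. Xiao, *Polarization, maximal concurrence, and pure states in high-energy collisions*, arXiv:2604.17756.
18. D. Lu et al., Phys. Rev. Lett. **116**, 230501 (2016).
19. C. Carmeli, T. Heinosaari, A. Karlsson, J. Schultz, A. Toigo, Phys. Rev. Lett. **116**, 230403 (2016).
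20. N. Yu, *Entanglement verification, with or without tomography*, arXiv:1802.02648.
21. J. M. G. Sancho, S. F. Huelga, Phys. Rev. A **61**, 042303 (2000).
22. T. Heinosaari, L. Mazzarella, M. M. Wolf, Commun. Math. Phys. **318**, 355 (2013).
23. M. Brešar, P. Šemrl, Trans. Amer. Math. Soc. **351**, 1257 (1999).
24. J. W. Milnor, *Topology from the Differentiable Viewpoint*, University Press of Virginia (1965).
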